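\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumitem,hyperref}
\setenumerate[0]{label=(\roman*)}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Ho}{\mathrm H}
\newcommand{\reg}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Stability of Tautological Bundles]{A Short Proof of the Stability of Tautological Bundles on Symmetric Products of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Krug, a stable bundle $E$ on a curve $C$ with slope outside $[-1,n-1]$ induces a stable bundle $E^{[n]}$ on the symmetric product $C^{(n)}$, and the same holds for semi-stability outside $(-1,n-1)$. We give a short proof, valid in every characteristic, by restricting to one of $n$ curves through a general point of $C^{(n)}$. The argument also decides when $E^{[n]}$ is stable at the two ends of the interval.
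\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle $E$ on a smooth projective curve $C$ gives rise to a \textit{tautological bundle} $E^{[n]}$ on each symmetric product $C^{(n)}$, whose fibre over an effective divisor $\xi$ is $\Ho^0(E|_\xi)$. One would like to know whether this construction preserves slope stability, when $C^{(n)}$ is polarised by the class $H_n$ of the divisors $x+C^{(n-1)}$.

For line bundles, Biswas and Nagaraj \cite{BN} settled the case $n=2$, and Mistretta \cite{Mis} obtained stability in all degrees greater than $n-1$. Bundles of higher rank were treated for $n=2$ by Dan and Pal \cite{DP} and by Basu and Dan \cite{BD}. For arbitrary rank and arbitrary $n$, Krug \cite{Kr} proved, over the complex numbers, the following

\begin{theorem}\label{thm:main}
Let $E$ be a vector bundle of slope $\mu$ on a smooth projective curve $C$, and let $n\ge 1$.
\begin{enumerate}
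\item\label{i} If $E$ is semi-stable and $\mu\ge n-1$, then $E^{[n]}$ is slope semi-stable with respect to $H_n$.
\item\label{ii} If $E$ is stable and $\mu>n-1$, then $E^{[n]}$ is slope stable with respect to $H_n$.
\item\label{iii} If $E$ is semi-stable and $\mu\le -1$, then $E^{[n]}$ is slope semi-stable with respect to $H_n$.
\item\label{iv} If $E$ is stable and $\mu<-1$, then $E^{[n]}$ is slope stable with respect to $H_n$.
\end{enumerate}
\end{theorem}

The proof in \cite{Kr}, which is the only earlier one known to us, works with $\mathfrak S_n$-equivariant subsheaves on $C^n$. It uses an exact sequence on $C^n$ comparing $E^{[n]}$ with $E^{[n-1]}$, the compatibility of that sequence with the group action, and the vanishing of derived pull-backs to suitable subvarieties. For negative slope, it proceeds by induction on $n$.

In this note, we replace all four ingredients by an observation on a single vector space. At a general point $x_1+\dots+x_n$, a subsheaf $A\subset E^{[n]}$ of rank $s$ is an $s$-dimensional subspace of $E_{x_1}\oplus\dots\oplus E_{x_n}$.

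\emph{Such a subspace meets some summand in dimension at most $s/n$, and its projection to some summand has dimension at least $s/n$.}

We let the point belonging to that summand move, and keep the others fixed. On the resulting curve, $E^{[n]}$ is an extension of semi-stable bundles in two ways. The first extension bounds $\deg A$ if $\mu\ge n-1$, and the second one does so if $\mu\le-1$.

Part of this comes from earlier work. The first extension and the estimate \eqref{eq:pos} appear on $C^n$ in \cite[Sect.\ 2.2]{Kr}, where the required bound on the rank is deduced from equivariance. For $n=2$, both extensions are restrictions of the sequences on $C\times C$ used in \cite{BD,Kr}. Projections to the summands also play a role in Stapleton's proof of stability on Hilbert schemes of surfaces \cite{St}, and testing stability on curves through a general point is a familiar technique; see, for instance, \cite{Hw}. Our contribution is the choice of the curve by counting dimensions in one fibre, which removes the group action, and the use of the second extension for all $n$, which removes the induction.

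Section \ref{sec:prelim} contains the definitions and two lemmas on the curves in question. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:boundary} is a supplement which the proof does not need. There, we read off from the equality cases what happens for $\mu=n-1$ and $\mu=-1$.

\subsection*{Conventions}
The ground field is algebraically closed, of any characteristic. For a sheaf $F$ which is locally free at a point $x$, the symbol $F_x$ denotes its fibre, not its stalk. Throughout, $E$ is a vector bundle of rank $r$ and slope $\mu$ on $C$. As $E^{[1]}=E$, we assume that $n\ge2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tautological bundles and slope stability}

The symmetric product $C^{(n)}=C^n/\mathfrak S_n$ is a smooth projective variety which represents the functor of relative effective divisors of degree $n$ on $C$; see \cite[Sect.\ 3]{Mil}. Let $a\colon \Xi\to C^{(n)}$ and $b\colon\Xi\to C$ be the projections from the universal divisor $\Xi\subset C^{(n)}\times C$. The map $a$ is finite and flat of degree $n$. Hence, $E^{[n]}:=a_*b^*E$ is locally free of rank $nr$, and its formation commutes with every base change. In particular, its fibre over a reduced divisor $x_1+\dots+x_n$ is $E_{x_1}\oplus\dots\oplus E_{x_n}$.

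The divisors $x+C^{(n-1)}$, for $x\in C$, share one ample numerical class $H_n$. For a coherent sheaf $A$ on $C^{(n)}$, we put $\deg A=c_1(A)\cdot H_n^{n-1}$ and, if the rank is positive, $\mu(A)=\deg A/\rank A$. The bundle $E^{[n]}$ is \textit{semi-stable} if $\mu(A)\le\mu(E^{[n]})$ for all subsheaves $A$ with $0<\rank A<nr$, and \textit{stable} if all these inequalities are strict. Saturation does not lower the degree, so it suffices to test those $A$ for which $E^{[n]}/A$ is torsion-free.

On $C$, we use two standard facts: twisting by a line bundle preserves (semi-)stability, and a direct sum of line bundles of equal degree is semi-stable.

\subsection{Curves which compute the degree}

For $D\in C^{(n-1)}$, we consider the morphism
\[
\iota_D\colon C\to C^{(n)}\quad,\quad x\mapsto D+x\,,
\]
and denote its image by $D+C$.

\begin{lemma}\label{lem:deg}
Let $D$ be reduced, and let $A$ be a coherent sheaf on $C^{(n)}$ which is locally free along $D+C$. Then $\deg A=\deg\iota_D^*A$.
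\end{lemma}

\begin{proof}
Write $D=y_1+\dots+y_{n-1}$. As a set, $D+C$ is the intersection of the $n-1$ divisors $y_j+C^{(n-1)}$. For $x\notin D$, the map $C^n\to C^{(n)}$ is \'etale at $(y_1,\dots,y_{n-1},x)$, and near this point the divisors pull back to $\pr_j^{-1}(y_j)$. Thus, the intersection is generically transversal, and the injective map $\iota_D$ is birational onto it. This gives $H_n^{n-1}=\iota_{D*}[C]$. Now apply the projection formula to $\det A$.
\end{proof}

\subsection{Restriction of tautological bundles to these curves}

\begin{lemma}\label{lem:ses}
Let $D\in C^{(n-1)}$ be reduced, and set $V:=\iota_D^*E^{[n]}$. There are exact sequences
\begin{gather}
0\to E(-D)\to V\xrightarrow{\ p\ }\bigoplus_{y\in D}E_y\otimes\reg_C\to0\,,\label{eq:p}\\
0\to\bigoplus_{y\in D}E_y\otimes\reg_C(-y)\to V\xrightarrow{\ q\ }E\to0\,.\label{eq:q}
\end{gather}
Over a point $x\notin D$, the maps $q$ and $p$ are the two projections of $V_x=E_x\oplus\bigl(\bigoplus_{y\in D}E_y\bigr)$.
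\end{lemma}

\begin{proof}
The morphism $\iota_D$ classifies the divisor $\Delta+\Gamma\subset C\times C$, where $\Delta$ is the diagonal and $\Gamma=C\times D$. By base change, $V\cong\pr_{1*}(\reg_{\Delta+\Gamma}\otimes\pr_2^*E)$. The functor $\pr_{1*}(-\otimes\pr_2^*E)$ is exact on sheaves on $\Delta+\Gamma$, since this divisor is finite over the first factor. It turns
\[
0\to\reg_\Delta(-\Gamma)\to\reg_{\Delta+\Gamma}\to\reg_\Gamma\to0
\quad\text{and}\quad
0\to\reg_\Gamma(-\Delta)\to\reg_{\Delta+\Gamma}\to\reg_\Delta\to0
\]
into \eqref{eq:p} and \eqref{eq:q}, because $\Gamma$ is the disjoint union of the curves $C\times\{y\}$, each of which meets $\Delta$ transversally in the single point $(y,y)$. The last assertion holds since $\Delta$ and $\Gamma$ are disjoint over $C\setminus D$.
\end{proof}

Lemma \ref{lem:deg} and \eqref{eq:p} give $\deg E^{[n]}=\deg E(-D)$, that is,
\begin{equation}\label{eq:slope}
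\mu(E^{[n]})=\frac{\mu-n+1}{n}\,.
\end{equation}

\section{Proof of the theorem}\label{sec:proof}

\subsection{The part common to both cases}

Let $E$ be semi-stable, and let $A\subset E^{[n]}$ be a subsheaf of rank $s$, with $0<s<nr$, such that $E^{[n]}/A$ is torsion-free. Then $A$ is a subbundle outside a closed subset $Z\subset C^{(n)}$ of dimension at most $n-2$. The addition map $C^{(n-1)}\times C\to C^{(n)}$ is finite, so the divisors $D$ for which $D+C$ meets $Z$ form a closed subset of $C^{(n-1)}$ of dimension at most $n-2$. Hence, for general $(x_1,\dots,x_n)\in C^n$, the divisor $\xi=x_1+\dots+x_n$ is reduced, and all the $n$ curves $D_i+C$, where $D_i:=\xi-x_i$, avoid $Z$.

For every $i$, we obtain a subbundle $B_i:=\iota_{D_i}^*A$ of $\iota_{D_i}^*E^{[n]}$, and $\deg B_i=\deg A$ by Lemma \ref{lem:deg}. Its fibre at $x_i$ is the $s$-dimensional subspace
\[
W:=A_\xi\subset E_{x_1}\oplus\dots\oplus E_{x_n}\,,
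\]
which does not depend on $i$. Writing $W_i$ for the projection of $W$ to $E_{x_i}$, we have
\begin{equation}\label{eq:W}
\bigoplus_{i=1}^n\,(W\cap E_{x_i})\ \subset\ W\ \subset\ \bigoplus_{i=1}^n W_i\,.
\end{equation}
In both cases below, we use that the generic rank of a morphism of vector bundles is at least its rank at any given point.

\subsection{The case of positive slope}\label{subsec:pos}

Let $\mu\ge n-1$. By \eqref{eq:W}, there is an $i$ with $\dim(W\cap E_{x_i})\le s/n$. Let $B'$ and $B''$ be the kernel and the image of $p|_{B_i}$. On the fibre at $x_i$, this map has kernel $W\cap E_{x_i}$, so $k:=\rank B'\le s/n$. By \eqref{eq:p}, the sheaf $B'$ lies in $E(-D_i)$, and $B''$ lies in a trivial bundle. These bundles are semi-stable of slopes $\mu-n+1$ and $0$. Therefore,
\begin{equation}\label{eq:pos}
\deg A=\deg B'+\deg B''\le k(\mu-n+1)\le\frac sn(\mu-n+1)=s\cdot\mu(E^{[n]})\,.
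\end{equation}
This proves \ref{i}. Suppose that $E$ is stable and $\mu>n-1$. If $k=0$, the second inequality is strict. Otherwise, $0<k\le s/n<r$, and the first one is strict. This proves \ref{ii}.

\subsection{The case of negative slope}\label{subsec:neg}

Let $\mu\le-1$. By \eqref{eq:W}, there is an $i$ with $\dim W_i\ge s/n$. This time, let $B'$ and $B''$ be the kernel and the image of $q|_{B_i}$. On the fibre at $x_i$, this map has image $W_i$, so $m:=\rank B''\ge s/n$. By \eqref{eq:q}, the sheaf $B'$ lies in a direct sum of line bundles of degree $-1$, and $B''$ lies in $E$. Therefore, $\deg B'\le-(s-m)$ and $\deg B''\le m\mu$, which gives
\begin{equation}\label{eq:neg}
\deg A=\deg B'+\deg B''\le m(\mu+1)-s\le\frac sn(\mu+1)-s=s\cdot\mu(E^{[n]})\,.
\end{equation}
This proves \ref{iii}. Suppose that $E$ is stable and $\mu<-1$. If $m=r$, then $m>s/n$, and the second inequality is strict. Otherwise, $0<m<r$, and the first one is strict. This proves \ref{iv} and completes the proof of Theorem \ref{thm:main}.\qed

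\section{Stability at the ends of the interval}\label{sec:boundary}

The examples in \cite[Sect.\ 3]{Kr} show that the bounds on $\mu$ cannot be improved, and \cite{Kr2} asks for a criterion for $\mu\in[-1,n-1]$. The above proof yields one at the two endpoints. For $r=1$ and $n=2$, it is due to Biswas and Nagaraj \cite{BN}. That sections of $E$ obstruct stability was observed in \cite[Sect.\ 3]{Kr}.

\begin{prop}
Let $E$ be stable, and let $n\ge2$.
\begin{enumerate}
\item If $\mu=n-1$, then $E^{[n]}$ is stable if and only if $\Ho^0(E)=0$.
\item If $\mu=-1$, then $E^{[n]}$ is stable if and only if $\Ho^0(E^\vee)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use twice that a generically bijective morphism between vector bundles of the same degree on $C$ is an isomorphism.

(i) A non-zero section of $E$ pulls back to $\Xi$ and gives an inclusion $\reg_{C^{(n)}}\subset E^{[n]}$. Both sheaves have slope $0$, so $E^{[n]}$ is not stable.

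Conversely, if $E^{[n]}$ is not stable, some $A$ gives equality in \eqref{eq:pos}. Set $V=\iota_{D_i}^*E^{[n]}$. As $E$ is stable and $k<r$, equality forces $B'=0$. Hence, $B_i$ is a subsheaf of degree $0$ of a trivial bundle. A suitable projection $B_i\to\reg_C^{\oplus s}$ is generically bijective, hence an isomorphism. Thus $\Ho^0(V)\neq0$, and $\Ho^0(V)$ injects into $\Ho^0(E)$ by \eqref{eq:q}.

(ii) Let $R$ be the quotient of $\reg_C^{[n]}$ by its nowhere vanishing section $1$. By \eqref{eq:slope}, this is a bundle of rank $n-1$ and slope $-1=\mu(E^{[n]})$. A non-zero map $E\to\reg_C$ induces a generically surjective map $E^{[n]}\to R$. Its image has slope at most $-1$, so its kernel, which has rank $nr-n+1$, has slope at least $-1$. Hence, $E^{[n]}$ is not stable.

Conversely, suppose that some $A$ gives equality in \eqref{eq:neg}. We may assume that $C$ has positive genus, as otherwise $\chi(E^\vee)=2r>0$. Set $V=\iota_{D_i}^*E^{[n]}$ and $N=\ker q$. As $E$ is stable and $m>0$, equality forces $B''=E$. Hence, $N$ surjects onto $V/B_i$, a non-zero bundle of slope $-1$. Decompose $N$ into line bundles $\reg_C(-y)$. The sum of some of them maps generically bijectively, hence isomorphically, to $V/B_i$. We obtain a morphism $V\twoheadrightarrow\reg_C(-y)\subset\reg_C$ which is neither zero nor surjective, and so does not factor through $p$. Together with the morphisms which do factor through $p$, this gives
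\[
\dim\Hom(V,\reg_C)>(n-1)r=\dim\Hom(N,\reg_C)\,,
\]
where the equality holds because $h^0(\reg_C(y))=1$ in positive genus. By \eqref{eq:q}, it follows that $\Hom(E,\reg_C)\neq0$.
\end{proof}

\end{document}
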